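# Localized affine Hecke categories by a change of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davydov and Molev proved that the affine Hecke category and its degenerate version become monoidally equivalent to the affine and semi-affine symmetric categories once two discriminants are inverted. We give a short proof from the defining relations alone. One substitution turns each defining relation, in turn, into a unit multiple of the corresponding nil-Hecke relation. This treats both directions of both equivalences at once, over any commutative ring. No basis theorem or faithful representation is needed. The same identities also construct the monoidal Drinfeld functor and its $q$-analogue.

## 1. Introduction

### The theorem

Let $k$ be a commutative ring and $q\in k^\times$. Consider four algebras, each generated by commuting elements $y_1,\dots,y_n$ and by elements $t_1,\dots,t_{n-1}$. They share the relations
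$$
t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=t_jt_i\ \ (|i-j|>1),\qquad t_iy_j=y_jt_i\ \ (j\ne i,i+1),
$$
the last of which is implicit in [DM]. The remaining relations are as follows.

| Algebra | Quadratic relation | Mixed relation | $y_j$ invertible |
|---|---|---|---|
| $\widetilde H_n(q)$ | $(t_i-q)(t_i+q^{-1})=0$ | $t_iy_it_i=y_{i+1}$ | yes |
| $AS_n$ | $t_i^2=1$ | $t_iy_it_i=y_{i+1}$ | yes |
| $\Lambda_n$ | $t_i^2=1$ | $y_it_i-t_iy_{i+1}=1$ | no |
| $SAS_n$ | $t_i^2=1$ | $t_iy_it_i=y_{i+1}$ | no |

Each row is a *multiplicative sequence* $A_*$. That is, $A_0=k$ and there is an associative system of homomorphisms $\mu_{m,n}:A_m\otimes A_n\to A_{m+n}$. Here $\mu_{m,n}$ keeps the indices of the first factor and shifts those of the second by $m$. The associated monoidal category is
$$
\mathcal C(A_*)=\bigoplus_n \mathrm{Mod}\text{-}A_n,\qquad M\otimes_{A_*}M'=(M\otimes M')\otimes_{A_m\otimes A_n}A_{m+n}.
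$$
The four categories are denoted $\widetilde{\mathcal H}(q)$, $\mathcal{AS}$, $\mathcal L$ and $\mathcal{SAS}$. Put
$$
D(q)_n=\prod_{i\ne j}(y_i-y_j)(qy_i-q^{-1}y_j),\qquad D_n=\prod_{i\ne j}(y_i-y_j)(y_i-y_j-1).
$$
These elements are central (see §2). As in [DM], the localized categories are those obtained by inverting them in each $A_n$.

**Theorem 1** ([DM, Theorem 8.3] when $k$ is a field). *There are monoidal equivalences*
$$
\widetilde{\mathcal H}(q)[D(q)^{-1}]\simeq\mathcal{AS}[D(q)^{-1}],\qquad \mathcal L[D^{-1}]\simeq\mathcal{SAS}[D^{-1}].
$$
*They come from isomorphisms of multiplicative sequences that fix every $y_j$.*

### Earlier proofs

Three methods are known.

1. **Direct expansion.** Davydov and Molev expand the braid relation in the skew group algebra of $S_3$. They compare six coefficients and reduce the three nontrivial comparisons to an identity of rational functions. The inverse functor and the degenerate case call for analogous calculations.

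2. **Intertwiners.** Over the fraction field of the centre, the algebra isomorphism goes back to Lusztig [Lu, §5]. This method uses the Bernstein basis of the Hecke algebra. A recent account of intertwiners is in [KL, §2].

3. **Polynomial representations.** The shortest argument I know realizes both algebras faithfully by operators on localized polynomials and observes that the images agree. See Rouquier [R1, §3], and Webster [W] for systematic use of the method. A complete proof must construct the representation, obtain a spanning set from reduced words, and show that the corresponding operators are independent.

### What is new

The contribution is the proof. The substitution we use is known. Operators of the form $a-p\,\partial_i$ were studied by Lascoux and Schützenberger [LS]; see also [Z]. Substitutions of this kind occur in the isomorphisms of Brundan–Kleshchev [BK] and Rouquier [R1]. For operators, our cubic calculation is the three-variable case of the factorization of the Hecke symmetrizer through the longest divided difference; see [DKLLST].

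Our observation is that this calculation uses only the Leibniz rule and $\partial_i^2=0$. It therefore holds for abstract generators *before any braid relation is imposed*, and shows that two presentations are equivalent. I have not seen the theorem proved this way.

The calculation is no longer than checking that the operators in method 3 satisfy the Hecke relations. The spanning and independence arguments disappear, and so does the need to verify the braid relation for divided differences. Sections 2–4 contain the whole proof and cite no results. Section 5 is an application.

## 2. One presentation for all four algebras

Let $P$ be $k[y_1,\dots,y_n]$ or its localization at a symmetric polynomial. Let $s_i$ exchange $y_i$ and $y_{i+1}$. The divided difference $\partial_i(f)=(f-s_i(f))/(y_i-y_{i+1})$ acts on $P$, is linear over symmetric elements, and satisfies
$$
\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g).
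$$

For $p(x,y)=ax+by+c$ with $a,b,c\in k$, write
$$
p_{ij}=p(y_i,y_j),\qquad z_i=a(y_i-y_{i+1})-p_{i,i+1}=-(a+b)y_{i+1}-c.
$$
Let $H(p;P)$ be the $k$-algebra generated by the algebra $P$ and elements $t_1,\dots,t_{n-1}$, subject to
$$
\begin{aligned}
&\text{(R1)}&& t_if=s_i(f)t_i+z_i\partial_i(f)\qquad(f\in P),\\
&\text{(R2)}&& (t_i-a)(t_i-b)=0,\\
&\text{(R3)}&& t_it_j=t_jt_i\qquad(|i-j|>1),\\
&\text{(R4)}&& t_it_{i+1}t_i=t_{i+1}t_it_{i+1}.
\end{aligned}
$$
By (R1), a symmetric polynomial $\delta$ is central. After $\delta$ is inverted, (R1) for $f$ implies (R1) for $f/\delta^m$. Hence
$$
H(p;P)[\delta^{-1}]=H(p;P[\delta^{-1}]). \tag{1}
$$

By the Leibniz rule, the elements $f$ satisfying (R1) form a subalgebra. So for the polynomial ring, (R1) says that $t_i$ commutes with $y_j$ for $j\neq i,i+1$, and that
$$
t_iy_i-y_{i+1}t_i=z_i,\qquad y_it_i-t_iy_{i+1}=z_i. \tag{2}
$$
By (1), passing to Laurent polynomials just inverts $y_1\cdots y_n$. We can now recognize the four algebras.

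* For $p=qx-q^{-1}y$, relation (R2) gives $t_i^{-1}=t_i-(q-q^{-1})$. Each equation in (2) is then equivalent to $t_iy_it_i=y_{i+1}$. With Laurent polynomials we get $\widetilde H_n(q)$.
* For $p=x-y$, which is the case $q=1$, we get $AS_n$ and $SAS_n$.
* For $p=x-y-1$ we have $t_i^2=1$ and $z_i=1$. The two equations in (2) are conjugate by $t_i$, and we get $\Lambda_n$.

We also use the constant polynomial $p=-1$, which gives the *nil-Hecke algebra*. We call its generators $d_i$. Its first two relations are
$$
d_if=s_i(f)d_i+\partial_i(f),\qquad d_i^2=0.
$$

## 3. The change of generators

**Lemma 2.** *Suppose that every $p_{ij}$ with $i\ne j$ is a unit of $P$. Let $P\to A$ be a homomorphism of $k$-algebras, and let $t_i,d_i\in A$ be related by*
$$
t_i=a-p_{i,i+1}d_i.
$$
*Then the $t_i$ satisfy (R1)–(R4) for $p$ if and only if the $d_i$ satisfy (R1)–(R4) for $-1$. Consequently this substitution gives an isomorphism $H(p;P)\cong H(-1;P)$ fixing $P$.*

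*Proof.* We compare the relations in order, assuming at each step those already compared. Put $e_i=a-t_i=p_{i,i+1}d_i$.

**(R1).** By the definition of $z_i$,
$$
t_if-s_i(f)t_i-z_i\partial_i(f)=-p_{i,i+1}\big(d_if-s_i(f)d_i-\partial_i(f)\big).
$$

**(R2).** Since $d_ip_{i,i+1}=p_{i+1,i}d_i+(a-b)$,
$$
(t_i-a)(t_i-b)=e_i^2-(a-b)e_i=p_{i,i+1}\,p_{i+1,i}\,d_i^2. \tag{3}
$$

**(R3).** If $|i-j|>1$, then $d_i$ commutes with $p_{j,j+1}$. Hence $[t_i,t_j]=p_{i,i+1}\,p_{j,j+1}\,[d_i,d_j]$.

**(R4).** To shorten the notation take $i=1$. By (R1),
$$
d_1p_{23}=p_{13}d_1-a,\qquad d_2p_{12}=p_{13}d_2+b.
$$
Also $d_1$ commutes with $p_{13}p_{23}$, and $d_2$ commutes with $p_{12}p_{13}$. Put $\pi=p_{12}p_{13}p_{23}$. Using $d_1^2=d_2^2=0$, we get
$$
\begin{aligned}
e_1e_2e_1&=p_{12}\,d_1\,p_{23}\,(p_{13}d_2+b)\,d_1=\pi\,d_1d_2d_1-ab\,e_1,\\
e_2e_1e_2&=p_{23}\,d_2\,p_{12}\,(p_{13}d_1-a)\,d_2=\pi\,d_2d_1d_2-ab\,e_2.
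\end{aligned}
$$
Expanding $t_i=a-e_i$ and using $e_i^2=(a-b)e_i$ now gives
$$
\begin{aligned}
t_1t_2t_1-t_2t_1t_2&=(e_2e_1e_2+ab\,e_2)-(e_1e_2e_1+ab\,e_1)\\
&=-\pi\,(d_1d_2d_1-d_2d_1d_2).
\end{aligned} \tag{4}
$$

At each step, the two relations differ by a unit of $P$. The substitution has inverse $d_i=p_{i,i+1}^{-1}(a-t_i)$, so it identifies the two presentations. ∎

## 4. Proof of Theorem 1

For the first equivalence take
$$
p=qx-q^{-1}y,\qquad P=k[y_1^{\pm1},\dots,y_n^{\pm1}][D(q)_n^{-1}].
$$
For the second take
$$
p=x-y-1,\qquad P=k[y_1,\dots,y_n][D_n^{-1}].
$$
By §2, the two localized algebras to be compared are $H(p;P)$ and $H(x-y;P)$. For $i\ne j$, both $p_{ij}$ and $y_i-y_j$ are units of $P$. So Lemma 2 identifies both algebras with $H(-1;P)$.

Write $\sigma_i$ for the generators of $H(x-y;P)$. The resulting isomorphism fixes $P$ and is given by
$$
t_i\longmapsto a-\frac{p(y_i,y_{i+1})}{y_i-y_{i+1}}\,(1-\sigma_i). \tag{5}
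$$

The maps $\mu_{m,n}$ extend to the localizations because $\mu_{m,n}(D_m\otimes D_n)$ divides $D_{m+n}$, and likewise for $D(q)$. They only shift indices, so they commute with (5). Thus (5) is an isomorphism of multiplicative sequences. The category $\mathcal C(A_*)$ and its tensor product are defined from the $A_n$ and $\mu_{m,n}$ alone. Transport of modules along (5) is therefore a monoidal equivalence. ∎

**Remarks.**

1. Formula (5) is the assignment of [DM, Proposition 8.1]. Its inverse is $\sigma_i\mapsto p_{i,i+1}^{-1}\big((y_i-y_{i+1})t_i-z_i\big)$. In [DM, Proposition 8.2] the term $z_i$ is misprinted with the opposite sign.

2. Lemma 2 does not require $y_i-y_j$ to be invertible. The nil-Hecke algebra is the algebra of $n!\times n!$ matrices over the symmetric polynomials [R2, §2.2.2]. So the description of the localized Hecke algebras as matrix algebras in [DM, Remark 8.4] holds after inverting only $\prod_{i\ne j}p_{ij}$.

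## 5. Application: the Drinfeld functor and its $q$-analogue

Davydov and Molev also construct monoidal functors from $\mathcal L$ to modules over the Yangian, and from $\widetilde{\mathcal H}(q)$ to modules over the quantum loop algebra [DM, Propositions 6.4 and 7.7]. These are monoidal forms of the functors of [Dr] and [GRV]. Their construction uses the basis theorem and a further calculation, whose details are omitted in the quantum case. We obtain both functors from (3) and (4). We do not treat the fullness statements that [DM] quote from other sources.

Let $k$ be a field and $p=ax+by+c\neq0$. Let $V$ have basis $v_1,\dots,v_N$. Suppose that $R\in\operatorname{End}(V\otimes V)$ satisfies the braid relation and $(R-a)(R-b)=0$. Let $P_n$ be the polynomial or Laurent polynomial ring in $y_1,\dots,y_n$. On
$$
W_n=V^{\otimes n}\otimes P_n=W_1^{\otimes n}
$$
define
$$
T_i=R_is_i+z_i\partial_i.
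$$
Here $R_i$ acts on factors $i,i+1$ of $V^{\otimes n}$, while $s_i$ and $\partial_i$ act only on $P_n$. Put
$$
r(x,u)=(x-u)R+(a+b)u+c,
$$
and define $\ell_{ij}(x,u)\in\operatorname{End}(V)[x,u]$ by
$$
r(x,u)(v_i\otimes v)=\sum_j\ell_{ij}(x,u)v\otimes v_j.
$$

**Proposition 3.**

(a) *The operators $T_i$ make $W_n$ an $H(p;P_n)$-module.*

(b) *On $W_2$, the operator $T_1$ commutes with every $L_{ij}(u)=\sum_m\ell_{im}(y_1,u)\otimes\ell_{mj}(y_2,u)$.*

*Proof.* Let $Q$ be $P_n$ with all $p_{ij}$ and $y_i-y_j$ ($i\neq j$) inverted. We may work in $V^{\otimes n}\otimes Q$, which contains $W_n$.

(a) Relation (R1) is the Leibniz rule, and (R3) is clear. Define $d_i$ and $\sigma_i$ by
$$
T_i=a-p_{i,i+1}d_i,\qquad \sigma_i=1-(y_i-y_{i+1})d_i.
$$
Then
$$
p_{i,i+1}\sigma_i=(y_i-y_{i+1})T_i-z_i=r_i(y_i,y_{i+1})\,s_i, \tag{6}
$$
so $\sigma_if=s_i(f)\sigma_i$ for $f\in Q$.

Apply (3) both to $p$ and to $x-y$. It shows that $(T_i-a)(T_i-b)$ is a unit multiple of $\sigma_i^2-1$, and hence is $Q$-linear. It vanishes on $V^{\otimes n}\otimes1$, where $T_i$ acts as $R_i$. So it is zero.

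In the same way, (4) shows that $T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1}$ is a unit multiple of $\sigma_i\sigma_{i+1}\sigma_i-\sigma_{i+1}\sigma_i\sigma_{i+1}$. It is therefore $Q$-semilinear with respect to the transposition $(i,i+2)$. It too vanishes on $V^{\otimes n}\otimes1$, so it is zero.

(b) We use the standard auxiliary-space argument for $R$-matrices. Take $n=3$. By (a) and Lemma 2, the $\sigma_i$ satisfy the relations of $H(x-y;Q)$. Conjugation by $\sigma_2\sigma_1$ therefore sends $y_2,y_3,\sigma_2$ to $y_1,y_2,\sigma_1$, and so sends $T_2$ to $T_1$.

Put $B=p_{13}p_{23}\,\sigma_2\sigma_1$. Since $p_{13}p_{23}$ commutes with $T_1$, we have $BT_2=T_1B$. By (6),
$$
B=r_2(y_2,y_3)\,r_1(y_1,y_3)\,s_2s_1.
$$
Hence, for $w\in W_2$,
$$
B(v_i\otimes w)=\sum_jL_{ij}(y_3)w\otimes v_j.
$$
Here $w$ occupies factors $2,3$ of $W_1^{\otimes3}$ on the left and factors $1,2$ on the right. Comparing coefficients of $v_j$ in $BT_2(v_i\otimes w)=T_1B(v_i\otimes w)$ proves (b). ∎

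We now recall the vector representations of the two Hopf algebras in their RTT presentations. In both, each matrix of generating series has coproduct $\tau_{ij}(u)\mapsto\sum_m\tau_{im}(u)\otimes\tau_{mj}(u)$. Let $E_{ij}$ be the matrix units.

**The Yangian $Y(\mathfrak{gl}_N)$.** Take $p=x-y-1$ and let $R$ be the flip. Then $\ell_{ij}(x,u)=(x-u)\delta_{ij}-E_{ij}$. The vector representation on $W_1=V[y]$ is [DM, §6.2]
$$
\tau_{ij}(u)\mapsto\delta_{ij}+\frac{E_{ij}}{u-y}=\frac{\ell_{ij}(y,u)}{y-u},
$$
expanded in powers of $u^{-1}$.

**The quantum loop algebra $U_q(\widehat{\mathfrak{gl}}_N)$.** Take $p=qx-q^{-1}y$. Jimbo's operator [J]
$$
R(v_i\otimes v_j)=\begin{cases}v_j\otimes v_i,&i<j,\\ q\,v_i\otimes v_i,&i=j,\\ v_j\otimes v_i+(q-q^{-1})\,v_i\otimes v_j,&i>j\end{cases}
$$
satisfies the braid relation and $(R-q)(R+q^{-1})=0$. Here $r(x,u)=xR-uR^{-1}$, so $\ell_{ij}(x,u)=x\ell^+_{ij}-u\ell^-_{ij}$, where
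$$
\ell^\pm_{ii}=q^{\pm E_{ii}},\qquad \ell^+_{ij}=(q-q^{-1})E_{ij}\ \ (i>j),\qquad \ell^-_{ij}=-(q-q^{-1})E_{ij}\ \ (i<j),
$$
and the other entries vanish. In the presentation of [MRS, §3], the vector representation on $W_1=V[y^{\pm1}]$ is
$$
\begin{aligned}
\tau_{ij}(u)&\mapsto\ell^+_{ij}-(uy)^{-1}\ell^-_{ij}=y^{-1}\ell_{ij}(y,u^{-1}),\\
\bar\tau_{ij}(u)&\mapsto\ell^-_{ij}-uy\,\ell^+_{ij}=-u\,\ell_{ij}(y,u^{-1}).
\end{aligned}
$$

**Corollary 4.** *Let $H_n$ be $\Lambda_n$ or $\widetilde H_n(q)$. Then $M\mapsto M\otimes_{H_n}W_n$ defines monoidal functors*
$$
\mathcal L\to Y(\mathfrak{gl}_N)\text{-}\mathrm{Mod},\qquad \widetilde{\mathcal H}(q)\to U_q(\widehat{\mathfrak{gl}}_N)\text{-}\mathrm{Mod}.
$$
*They lift the fiber functors of [DM], which send the generating object to $W_1$ and the generating morphisms to $y$ and $T_1$.*

*Proof.* Multiplication by $y$ commutes with the Hopf algebra action on $W_1$. On $W_2$, each generating series acts as $L_{ij}(u^{\pm1})$ times a scalar series symmetric in $y_1,y_2$. By Proposition 3(b) it commutes with $T_1$. By coassociativity, the Hopf algebra action on $W_n$ commutes with that of $H_n$, so the functors are defined.

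Since $W_{m+n}=W_m\otimes W_n$ compatibly with both actions, there are canonical isomorphisms
$$
(M\otimes M')\otimes_{H_m\otimes H_n}H_{m+n}\otimes_{H_{m+n}}W_{m+n}\cong(M\otimes_{H_m}W_m)\otimes(M'\otimes_{H_n}W_n).
$$
They are associative and unital, and give the monoidal structure. ∎
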